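\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[Explicit correctors for interacting oscillators]{Explicit Correctors for Interacting Oscillators in the High-Temperature Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
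A chain of oscillators which conserves volume and energy is considered in the high-temperature regime. Gon\c{c}alves and Hayashi derived from it the stochastic Burgers equation for one normal mode and a skewed $3/2$-L\'evy diffusion for the other. We give short proofs of both theorems from a single elementary estimate on exchanges. For the second one, the two-dimensional Poisson equation of earlier proofs is replaced by an explicit geometric kernel. The whole range of parameters is covered except for one borderline case of the L\'evy theorem, in which we show that its conclusion is false.
\end{abstract}

\maketitle

\section{Introduction}

One-dimensional systems with several conservation laws often transport them anomalously. Nonlinear fluctuating hydrodynamics predicts a scaling limit for each normal mode, see \cite{SS} for two conserved quantities, but few of these predictions have been proved. A convenient testing ground is the model of Bernardin and Stoltz \cite{BS}, in which a Hamiltonian flow driven by a potential $V$ is perturbed by random exchanges of neighboring variables.

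For the harmonic potential, Bernardin, Gon\c{c}alves and Jara showed that energy correlations follow a skewed $3/2$-L\'evy process \cite{BGJ}, and they found the crossover to normal diffusion when the flow is weakened \cite{BGJ2}. The L\'evy behavior survives a small quartic perturbation \cite{BGJS}. For the Toda potential, the stochastic Burgers (SB) equation was obtained in \cite{ABGS}. Gon\c{c}alves and Hayashi \cite{GH} then derived both limits from a general potential at high temperature. More recently, Hayashi and Olla \cite{HO} studied a related chain with three conservation laws.

In this paper we give simpler proofs of the two main theorems of \cite{GH}. The original argument for the SB equation uses an exponential martingale and quotes the second-order Boltzmann--Gibbs principle. The one for the L\'evy limit uses Fourier and residue estimates for a Poisson equation on $\Z^2$, and quotes further lemmas and a compactness argument from \cite{BGJ,BGJ2}. We need none of these results.

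Our only dynamical tool is a bound on the cost of moving one factor of a product along the lattice (Lemma \ref{lem:move}). It yields at once the tightness and the identification of the Burgers nonlinearity. For the L\'evy limit we keep the idea of \cite{BGJ} of adding a quadratic corrector to the field, with two changes. First, we build the corrector from the conserved sound mode, so that the generator acts on it by a summation by parts. Second, we let its two particles obey the exclusion rule. The equation for the kernel is then solved exactly by a geometric sequence, whose ratio is the root of a quadratic. The fractional operator is read off from this root, all kernel estimates are geometric series, and no compactness is required.

Several ingredients are borrowed. The geometric kernel is a two-particle Bethe ansatz, and it is the lattice counterpart of the half-plane problem used as a heuristic in \cite{BGJ}. Lemma \ref{lem:odd} is the Kipnis--Varadhan bound \cite{KV}, proved by forward and backward martingales as in \cite{LZ}. Lemma \ref{lem:move} is a variant of the telescoping argument of \cite{GJS}. Lemma \ref{lem:stein} is a fluctuation--dissipation identity in the spirit of \cite{LY}, obtained from Stein's equation \cite{St}. The scheme of Section \ref{sec:SB} is that of \cite{GJ}.

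The statement of the L\'evy theorem in \cite{GH} needs two corrections. Its constants have to be adjusted, and one borderline case has to be removed because the conclusion fails there. Both points are explained in Remark \ref{rem:compare}.

\subsection*{Organization of the Paper}
Section \ref{sec:result} describes the model and states the theorems. Section \ref{sec:dyn} contains the dynamical estimate, and Section \ref{sec:modes} the currents of the two modes. The theorems are proved in Sections \ref{sec:SB} and \ref{sec:Levy}. The appendix, which the proofs do not use, gives the counterexample in the borderline case.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ for large $n$, with $C$ independent of $n$, and $a\asymp b$ if also $b\lesssim a$. For a function $F$ of one variable, $F_j$ means $F(\eta_j)$, and $F=\cO(\epsilon)$ means $|F(x)|\le C\epsilon e^{C|x|}$ for all $x$. The symbols $E$ and $\|\cdot\|$ denote the mean and the $L^2$-norm under the invariant measure, and $\bar F=F-E[F]$. The index $n$ is often omitted.

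\section{Statement of Results}\label{sec:result}

\subsection{Model Description}

\begin{assumption}\label{ass}
The function $V:\R\to\R$ is smooth and convex, $V(0)=V'(0)=0$, $V''(0)=1$, and $V''$ grows at most exponentially.
\end{assumption}

Put $c_k=V^{(k)}(0)$, and let $k_*$ be the first $k\ge3$ with $c_k\ne0$. Let $\beta=\beta_n\to0$ and $V_\beta(x)=\beta^{-2}V(\beta x)$. For $\eta\in\R^\Z$, let $\eta^{j,j+1}$ be the configuration with $\eta_j$ and $\eta_{j+1}$ exchanged. Given $\theta=\theta(n)$ and $\alpha=\alpha_n$, the generator is $L_n=\theta L$, where $L=S+\alpha A$ and
\[
SF=\frac12\sum_j\big(F(\eta^{j,j+1})-F(\eta)\big),\qquad
AF=\sum_j\big(V_\beta'(\eta_{j-1})-V_\beta'(\eta_{j+1})\big)\partial_{\eta_j}F .
\]
Fix $\lambda\in\R$. The process $\eta(t)$ starts from the product measure $\nu_n$ with marginal density proportional to $e^{-V_\beta(x)+\lambda x}$, and $\E$ is the expectation on path space.

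As in \cite{GH}, the infinite dynamics is assumed to be well defined. Thus $\eta(t)$ is a stationary Markov process which follows the flow of $\theta\alpha A$ and exchanges $\eta_j,\eta_{j+1}$ at the points of independent Poisson processes $N^j$ of rate $\theta/2$. Its time reversal is a process of the same kind with $-A$ in place of $A$.

\subsection{Invariant Measure and Static Estimates}
Let $\zeta=V_\beta$ be the energy, and set
\[
h=\bar\zeta-\lambda\bar\eta,\qquad w=h'=V_\beta'-\lambda .
\]
The marginal density is proportional to $e^{-h}$. Hence $E[wF]=E[F']$ whenever $F,F'=\cO(1)$, and in particular $E[w]=0$ and $E[w\bar\eta]=1$. Let $m$ be an integer such that
\begin{equation}\label{eq:m}
V''(y)-1-c_3V'(y)=O(|y|^m)\quad\text{as }y\to0 .
\end{equation}
We can always take $m=2$. We can take $m=3$ if $c_4=c_3^2$, and any $m\le k_*-2$ if $k_*\ge4$.

\begin{lemma}\label{lem:static}
For each $M>0$ there is $C_M$ such that, for large $n$,
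\begin{equation}\label{eq:convex}
h(y)-h(x)\ge M|y-x|-C_M\quad\text{whenever $x$ lies between $0$ and $y$.}
\end{equation}
Each exponential moment of $\eta_0$ is bounded for large $n$. Moreover $\|\bar\eta\|^2\to1$, $\|h\|^2\to\frac12$, $E[\bar\eta h]\to0$, $\|\overline{\bar\eta^2}-2h\|\to0$, and
\begin{equation}\label{eq:taylor}
w=\bar\eta+c_3\beta\bar\zeta+\cO(\beta^m)=(1+\lambda c_3\beta)\bar\eta+c_3\beta h+\cO(\beta^m).
\end{equation}
\end{lemma}

\begin{proof}
The function $w=h'$ is non-decreasing and tends to $x-\lambda$ locally uniformly, which gives \eqref{eq:convex}. By dominated convergence, the marginal tends to $\mathcal N(\lambda,1)$ together with its exponential moments, and the four limits follow. The function $V_\beta''-1-c_3\beta V_\beta'$ is the left-hand side of \eqref{eq:m} at $y=\beta x$, so it is $\cO(\beta^m)$. Integrating from $0$ and centering gives \eqref{eq:taylor}.
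\end{proof}

\subsection{Main Results}
Fix $T>0$. The first limit is the SB equation
\begin{equation}\label{eq:SB}
\partial_tu=\tfrac12\partial_x^2u-c_3\partial_xu^2+\partial_x\dot W .
\end{equation}
Let $\iota^\varepsilon_x=\varepsilon^{-1}\mathbf 1_{[x,x+\varepsilon)}$ and, for $f\in\mathcal S(\R)$,
\[
\mathcal A^\varepsilon_{s,t}(f)=\int_s^t\!\int_\R u_r(\iota_x^\varepsilon)^2f'(x)\,dx\,dr .
\]

\begin{definition}\label{def:energy}
A continuous $\mathcal S'(\R)$-valued process $u$ is a stationary energy solution of \eqref{eq:SB} if the following hold for every $f\in\mathcal S(\R)$.
\begin{itemize}
\item[(S)] Each $u_t$ is a standard white noise.
\item[(EC)] $\E|\mathcal A^\varepsilon_{s,t}(f)-\mathcal A^{\varepsilon'}_{s,t}(f)|^2\le C\varepsilon(t-s)\|f'\|^2_{L^2(\R)}$ for $0<\varepsilon'<\varepsilon<1$. We write $\mathcal A_t(f)$ for the $L^2$-limit of $\mathcal A^\varepsilon_{0,t}(f)$.
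\item[(M)] The process $u_t(f)-u_0(f)-\frac12\int_0^tu_s(f'')ds-c_3\mathcal A_t(f)$ is a continuous martingale with quadratic variation $t\|f'\|^2_{L^2(\R)}$. The same is true of $u_{T-t}$, with $-c_3$ in place of $c_3$.
\end{itemize}
\end{definition}

This notion comes from \cite{GJ}. Such a process is unique in law by \cite[Theorem 2.4]{GP}. (That theorem asks $\mathcal A(f)$ to have zero quadratic variation, which for our limit points follows from \eqref{eq:holder}.)

\begin{theorem}[The SB regime]\label{thm:SB}
Let $\theta=n^2$ and $\alpha_n=o(n)$. Assume that $\sqrt n\alpha_n\beta_n\to1$, $n\beta_n^4\to0$ and $c_4=c_3^2$. Let $v_n=\theta\alpha_n(2+2\lambda c_3\beta_n)$. Then the field
\[
\X^n_t(f)=\frac1{\sqrt n}\sum_j\big(\bar\eta_j(t)+c_3\beta_n\bar\zeta_j(t)\big)f\Big(\frac{j-v_nt}n\Big)
\]
converges in distribution in $D([0,T],\mathcal S'(\R))$ to the stationary energy solution of \eqref{eq:SB}.
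\end{theorem}

The second theorem concerns the field $\Y^n_t(f)=n^{-1/2}\sum_j(\bar\zeta_j(t)-\lambda\bar\eta_j(t))f(j/n)$.

\begin{theorem}[The $3/2$-L\'evy regime]\label{thm:Levy}
Let $\alpha_n=\gamma n^{-\kappa}$ with $\gamma>0$ and $\kappa\ge0$, and let $\theta=n^a$ with $a=\min\{\frac32(1+\kappa),2\}$. Assume that $\beta_n=O(n^{-b})$ with $b>0$, where $b\ge1/(2k_*-4)$ if $k_*\ge4$, and $b\ge1/4$ if $k_*=3$. If $k_*=3$ and $\kappa=0$, assume also that $n\beta_n^4\to0$. Then, for $f,g\in\mathcal S(\R)$ and $t>0$,
\begin{equation}\label{eq:levy}
\lim_{n\to\infty}2\,\E\big[\Y^n_0(g)\Y^n_t(f)\big]=\iint f(x)g(y)P_t(x-y)\,dx\,dy,
\end{equation}
where $P_t$ is the fundamental solution of
\[
\partial_tP=\tfrac12\mathbf 1_{\kappa\ge1/3}\,\Delta P-\gamma^{3/2}\mathbf 1_{\kappa\le1/3}\big[(-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\big]P .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:SB} is the SB theorem of \cite{GH}. Theorem \ref{thm:Levy} differs from the printed statement in two respects.

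(i) In \cite{GH} the prefactor in \eqref{eq:levy} is $1/2$, and the coefficient of the bracket is $+\gamma^{3/2}/\sqrt2$. The prefactor $2$ is forced by $\|h\|^2\to1/2$, and the sign by the boundedness of correlations. The factor $1/\sqrt2$ belongs to the exchange rate $1$ used in \cite{BGJ}.

(ii) The statement in \cite{GH} also allows $k_*=3$, $\kappa=0$ and $\beta_n\asymp n^{-1/4}$. Proposition \ref{prop:false} shows that \eqref{eq:levy} is false in general in this case. All the other endpoints are included above.
\end{remark}

\section{A Dynamical Estimate}\label{sec:dyn}

For $F=F(s,\eta)$ define the seminorm
\[
\nn F^2=\E\bigg[\sup_{t\le T}\Big|\int_0^tF(s,\eta(s))\,ds\Big|^2\bigg].
\]
In bounds on $\nn F$, a supremum over $s\le T$ is understood on the right-hand side. For instance, $\nn F\le T\|F\|$ by stationarity. The constants in this section do not depend on $T$. All the series to which the lemmas are applied converge absolutely in $L^2(\nu_n)$.

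\begin{lemma}\label{lem:odd}
If $\Psi_j(s,\eta^{j,j+1})=-\Psi_j(s,\eta)$ for each $j$, then $\nn{\sum_j\Psi_j}^2\lesssim T\theta^{-1}\sum_j\|\Psi_j\|^2$.
\end{lemma}

\begin{proof}
Set
\[
I^\pm_t=\sum_j\int_0^t\Psi_j(s,\eta(s\pm))\big(dN^j_s-\tfrac\theta2ds\big).
\]
Then $I^-_t$ is a martingale, and $I_T^+-I^+_{T-t}$ is a martingale for the reversed process. Each has variance at most $\frac12\theta T\sup_s\sum_j\|\Psi_j\|^2$. Since $\Psi_j$ changes sign at every point of $N^j$, the jumps cancel in the sum, and $I^+_t+I^-_t=-\theta\int_0^t\sum_j\Psi_j\,ds$. Doob's inequality ends the proof.
\end{proof}

A \emph{monomial} is a product of centered one-site functions over a finite non-empty set of sites, called its support. It may carry a time-dependent coefficient. Monomials with different supports are orthogonal. We call a monomial \emph{clustered} if it has at least two sites, and either its two leftmost or its two rightmost sites are at distance at most $2$.

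\begin{lemma}\label{lem:move}
{\rm(a)} Let $B_i$ be monomials with distinct supports, and let $\chi_i$ be one-site functions. If the support of $B_i$ avoids the closed interval between $x_i$ and $y_i$, then
\[
\nn{\textstyle\sum_iB_i\big(\chi_i(\eta_{x_i})-\chi_i(\eta_{y_i})\big)}^2\lesssim T\theta^{-1}\sum_i|x_i-y_i|\,\|B_i\|^2\|\chi_i\|^2 .
\]
{\rm(b)} If the $M_i$ are clustered monomials and each support occurs a bounded number of times, then
\[
\nn{\textstyle\sum_iM_i}^2\lesssim T^{3/2}\theta^{-1/2}\sum_i\|M_i\|^2 .
\]
\end{lemma}

\begin{proof}
(a) By telescoping, the sum equals $\sum_j\Psi_j$, where $\Psi_j=\sum_i\pm B_i(\chi_i(\eta_j)-\chi_i(\eta_{j+1}))$ and $i$ runs over the indices whose interval contains $j$ and $j+1$. These summands are orthogonal, and they change sign under the exchange at $j,j+1$. Apply Lemma \ref{lem:odd}.

(b) After splitting into boundedly many families, and by symmetry, we may assume that the supports are distinct and that their two leftmost sites are at a common distance. Write $M_i=\chi_i(\eta_{x_i})B_i$, where $x_i$ is the leftmost site. The $B_i$ have distinct supports. Replace $\chi_i(\eta_{x_i})$ by $\ell^{-1}\sum_{y=0}^{\ell-1}\chi_i(\eta_{x_i-y})$. By (a) and convexity, the squared seminorm of the difference is $\lesssim T\theta^{-1}(\ell-1)\sum_i\|M_i\|^2$. The new sum consists of orthogonal monomials, so its squared seminorm is at most $T^2\ell^{-1}\sum_i\|M_i\|^2$. Take $\ell=\lceil\sqrt{\theta T}\rceil$.
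\end{proof}

\section{Choice of Fluctuation Fields}\label{sec:modes}

The heat mode is $h$. The sound mode is a combination $\phi=c\bar\eta+\uu h$ which is close to $w$. The constants $c$ and $\uu$ are chosen in each of the two proofs, and we put $\rho=w-\phi$. From $A\eta_j=w_{j-1}-w_{j+1}$ we get
\begin{equation}\label{eq:currents}
Ah_j=w_{j-1}w_j-w_jw_{j+1},\qquad A\phi_j=W_{j-1}-W_j,\qquad W_j=c(w_j+w_{j+1})+\uu w_jw_{j+1}.
\end{equation}
Let $R_j=w_jw_{j+1}-\phi_j\phi_{j+1}=\rho_jw_{j+1}+\phi_j\rho_{j+1}$. Then
\begin{equation}\label{eq:W}
W_j=c(\phi_j+\phi_{j+1})+\widetilde W_j,\qquad \widetilde W_j=\uu\phi_j\phi_{j+1}+\uu R_j+c(\rho_j+\rho_{j+1}).
\end{equation}

Lemma \ref{lem:move}(b) says nothing about a one-site term such as $\rho_j$. The next identity, needed only in Section \ref{sec:Levy}, trades it for clustered monomials.

\begin{lemma}\label{lem:stein}
Let $\rho=\cO(\delta)$ be orthogonal to $1$, $\bar\eta$ and $h$. There is a function $G$ such that $G$ and $G'$ are centered and $\cO(\delta)$, and
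\begin{equation}\label{eq:FD}
A(G_j\bar\eta_{j+1})=\rho_j+w_{j-1}G_j'\bar\eta_{j+1}-G_j'\,\overline{(w\bar\eta)}_{j+1}-G_jw_{j+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x)=e^{h(x)}\int_x^\infty\rho e^{-h}=-e^{h(x)}\int_{-\infty}^x\rho e^{-h}$, so that $wG-G'=\rho$. Use the first expression for $x\ge0$ and the second for $x\le0$. Then \eqref{eq:convex} gives $G=\cO(\delta)$, and hence $G'=\cO(\delta)$. Integration by parts gives $E[\rho F]=E[GF']$. Taking $F=\bar\eta$ and $F=h$, we find $E[G]=0$ and $E[G']=E[Gw]=0$. Finally,
\[
A(G_j\bar\eta_{j+1})=G_j'(w_{j-1}-w_{j+1})\bar\eta_{j+1}+G_j(w_j-w_{j+2}),
\]
which is \eqref{eq:FD} because $E[w\bar\eta]=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:SB}: The SB Equation}\label{sec:SB}

\subsection{The Martingale Decomposition}
Take $\phi=\bar\eta+c_3\beta\bar\zeta$, that is, $c=1+\lambda c_3\beta$ and $\uu=c_3\beta$. By \eqref{eq:taylor}, $\rho=\cO(\beta^3)$. Fix $f\in\mathcal S(\R)$ and put
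\[
x_j=\frac{j-v_ns}n,\qquad a_j=n\int_{x_j}^{x_{j+1}}f'(x)\,dx .
\]
Note that $\sum_ja_j=0$ and $\sum_ja_j^2\le n\|f'\|^2_{L^2(\R)}$. By \eqref{eq:currents} and $v_n=2c\alpha n^2$,
\[
(\partial_s+L_n)\X^n_s(f)=\frac1{\sqrt n}\sum_j\Big[\frac n2(a_j-a_{j-1})-2c\alpha nf'(x_j)\Big]\phi_j+\sqrt n\,\alpha\sum_ja_jW_j .
\]
Insert \eqref{eq:W}. The linear part of $W_j$ cancels the term with $f'$, up to an error of $L^2$-norm $O(\alpha/n)$. The terms with $R$ and $\rho$ have $L^2$-norm $O(n\alpha\beta^3)=O(\sqrt n\beta^2)$. Both errors vanish, so Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\X^n_t(f)=\X^n_0(f)+\frac12\int_0^t\X^n_s(f'')\,ds+c_3\sqrt n\,\alpha\beta\,\mathcal B^n_t+\mathcal M^n_t+o(1).
\end{equation}
Here $\mathcal B^n_t=\int_0^t\sum_ja_j\phi_j\phi_{j+1}\,ds$, the process $\mathcal M^n$ is a martingale, and the supremum of the error over $t\le T$ tends to $0$ in $L^2$.

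\subsection{Tightness}
The exchange at $j,j+1$ makes $\mathcal M^n$ jump by $n^{-3/2}a_j(\phi_j-\phi_{j+1})$. Therefore
\[
\langle\mathcal M^n\rangle_t=\frac1{2n}\int_0^t\sum_ja_j^2(\phi_j-\phi_{j+1})^2ds\longrightarrow t\|f'\|^2_{L^2(\R)}\quad\text{in }L^2,
\qquad \E\sum_{s\le T}|\Delta\mathcal M^n_s|^4\lesssim n^{-3}.
\]
A sequence of martingales whose continuous brackets converge to a linear function, and whose largest jump vanishes in $L^2$, converges to a Brownian motion \cite[Theorem 7.1.4]{EK}. This applies to $\mathcal M^n$.

The increments of the integral in \eqref{eq:dynkin} have second moment $O(|t-s|^2)$. Lemma \ref{lem:move}(b), used on $[s,t]$, gives
\begin{equation}\label{eq:holder}
\E|\mathcal B^n_t-\mathcal B^n_s|^2\lesssim|t-s|^{3/2}.
\end{equation}
By Kolmogorov's criterion, all the terms of \eqref{eq:dynkin} are tight and have continuous limit points. Tightness of $\X^n(f)$ for every $f$ implies that of $\X^n$ in $D([0,T],\mathcal S'(\R))$ by Mitoma's criterion \cite[Theorem 4.1]{Mi}.

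\subsection{Identification of Limit Points}
Let $(u,\mathcal B,\mathcal M)$ be a limit point of $(\X^n,\mathcal B^n,\mathcal M^n)$. Condition (S) is the central limit theorem for the product measure $\nu_n$.

Let $\ell=\lceil\varepsilon n\rceil$. For $0\le x<y<\ell$ we have
\[
\phi_j\phi_{j+1}-\phi_{j+x}\phi_{j+y}=\phi_j(\phi_{j+1}-\phi_{j+y})+\phi_{j+y}(\phi_j-\phi_{j+x}).
\]
Apply Lemma \ref{lem:move}(a) to both terms, and average over $x$ and $y$. This gives
\[
\E\bigg|\mathcal B^n_t-\mathcal B^n_s-\int_s^t\sum_j\frac{a_j}{\ell(\ell-1)}\sum_{\substack{0\le x,y<\ell\\x\ne y}}\phi_{j+x}\phi_{j+y}\,dr\bigg|^2\le C\varepsilon(t-s)\|f'\|^2_{L^2(\R)} .
\]
Since $\sum_ja_j=0$, the missing terms $x=y$ have total $L^2$-norm $O(\sqrt n/\ell)$, which vanishes. Moreover $\sum_{x<\ell}\phi_{j+x}=\varepsilon\sqrt n\,\X^n_r(\iota^\varepsilon_{x_j})$. Hence the integral equals $\mathcal A^\varepsilon_{s,t}(f)$ evaluated at $\X^n$, up to $o(1)$ in $L^1$.

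This functional passes to the limit. That is clear if $\iota^\varepsilon_0$ is replaced by a smooth compactly supported $\iota$, and the replacement costs $O(\|\iota-\iota_0^\varepsilon\|_{L^2(\R)})+o(1)$ in $L^1$, both for $\X^n$ and for $u$. Fatou's lemma now gives
\[
\E|\mathcal B_t-\mathcal B_s-\mathcal A^\varepsilon_{s,t}(f)|^2\le C\varepsilon(t-s)\|f'\|^2_{L^2(\R)} .
\]
This proves (EC) and $\mathcal B=\mathcal A(f)$. In particular, $\mathcal M$ is adapted to $u$. Since $\mathcal M^n$ is bounded in $L^2$, the martingale property passes to the limit, and \eqref{eq:dynkin} gives the first half of (M). The second half is the same argument for the reversed process, for which $\alpha$ and $v_n$ change sign. Uniqueness in law completes the proof. \qed

\section{Proof of Theorem \ref{thm:Levy}: The $3/2$-L\'evy Regime}\label{sec:Levy}

\subsection{Reduction to a Corrector}
We use the convention $f(x)=\int\hat f(\omega)e^{i\omega x}d\omega$. The kernel $P_t$ is determined by $\int e^{i\omega x}P_t(x)dx=e^{t\Lambda(\omega)}$, where
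\[
\Lambda(\omega)=-\tfrac12\omega^2\,\mathbf 1_{\kappa\ge1/3}-\gamma^{3/2}|\omega|^{3/2}(1+i\operatorname{sgn}\omega)\,\mathbf 1_{\kappa\le1/3}.
\]
By the Schwarz inequality, both sides of \eqref{eq:levy} (the left one in the sense of $\limsup$) are bounded by $\|f\|_{L^2(\R)}\|g\|_{L^2(\R)}$. We may therefore assume that $\hat f\in C_c^\infty(\R\setminus\{0\})$. Take $T=t$, and define $f_s$ by $\hat f_s=e^{(t-s)\Lambda}\hat f$. Write $\Y(f)=n^{-1/2}\sum_jf(j/n)h_j$, and call $F$ \emph{negligible} if $\nn F\to0$.

\begin{proposition}\label{prop:corr}
There is a function $U(s,\eta)$ such that $\sup_{s\le t}\|U\|\to0$ and $(\partial_s+L_n)(\Y(f_s)+U)$ is negligible.
\end{proposition}

This implies the theorem. Indeed, apply Dynkin's formula to $\Y(f_s)+U$, multiply by $\Y^n_0(g)$ and take expectations. We obtain
\[
\E[\Y^n_0(g)\Y^n_t(f)]=E[\Y(g)\Y(f_0)]+o(1)\longrightarrow\frac12\int g(y)f_0(y)\,dy,
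\]
and $f_0(y)=\int f(x)P_t(x-y)dx$.

We say that a sequence $(b_j)$ has \emph{symbol} $\mathfrak b(p)$ if
\[
b_j=\frac1{\sqrt n}\int\hat f_s(\omega)\,\mathfrak b(p)\,e^{ipj}\,d\omega,\qquad p=\frac\omega n .
\]
Only frequencies $|p|\asymp1/n$ occur, and $\sum_j|b_j|^2\lesssim\sup|\mathfrak b|^2$ by Parseval's identity. By \eqref{eq:currents},
\begin{equation}\label{eq:LY}
L\Y(f_s)=\sum_jb_jh_j+\alpha\sum_ja_jw_jw_{j+1},
\end{equation}
where $b_j$ and $a_j$ now have symbols $\cos p-1$ and $e^{ip}-1$.

If $\kappa>1/2$, we can take $U=0$. In this case $\theta(\cos p-1)\to\Lambda(\omega)$, and Lemma \ref{lem:move}(b) bounds the squared seminorm of $\theta$ times the last sum by $C\theta^{3/2}\alpha^2n^{-2}=Cn\alpha^2\to0$.

From now on $\kappa\le1/2$. Let $\phi$ be the orthogonal projection of $w$ on the span of $\bar\eta$ and $h$. The hypothesis on $b$ allows us to choose $m$ in \eqref{eq:m} so that $\delta=\beta^m$ satisfies $\delta^2\lesssim1/n$. By Lemma \ref{lem:static},
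\[
c\to1,\qquad\uu=c_3\beta+O(\delta),\qquad\rho=\cO(\delta),\qquad\|\overline{\phi^2}-2h\|\to0 .
\]
Put $q=\sqrt{\alpha/n}$. Then $\theta q^3\lesssim1$ and $\theta\le n^2$, so that
\begin{equation}\label{eq:small}
\begin{aligned}
\epsilon_1&:=\theta\alpha^2q^2(\uu^2+\delta^2)\lesssim\alpha^{3/2}\sqrt n\,(c_3^2\beta^2+n^{-1})\to0,\\
\epsilon_2&:=\theta^{3/2}q^3\delta^2(q+\alpha^2)\lesssim\theta^{1/2}n^{-1}(q+\alpha^2)\to0 .
\end{aligned}
\end{equation}
The first limit is the only place where the extra hypothesis for $k_*=3$, $\kappa=0$ is used. The second holds because either $\alpha\to0$ or $\theta=n^{3/2}$.

\subsection{The Quadratic Corrector}
Define
\[
z=(\tfrac12+\alpha c)e^{ip/2}+(\tfrac12-\alpha c)e^{-ip/2},\qquad\sigma=\sqrt{1-z^2},\qquad r=\frac{1-\sigma}z,
\]
with the principal square root. Then
\begin{equation}\label{eq:root}
z(r+r^{-1})=2,\qquad zr-1=-\sigma .
\end{equation}
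We have $1-z^2=(1+4\alpha^2c^2)\sin^2(p/2)-2i\alpha c\sin p$ and $p=o(\alpha)$. Consequently
\begin{equation}\label{eq:sigma}
\sigma=(1+o(1))\sqrt{-2i\alpha p},\qquad\operatorname{Re}\sigma\asymp|\sigma|\asymp q,\qquad r=1-\sigma+O(q^2).
\end{equation}
For $d\ge1$, let $H(j,j+d)=H(j+d,j)$ be the sequence in $j$ with symbol
\[
\frac{\alpha(e^{ip}-1)}\sigma\,\big(re^{ip/2}\big)^{d-1}.
\]
On each Fourier mode, $H(j,k)$ is thus proportional to $e^{ip(j+k)/2}r^{|k-j|}$. Let $K(j,k)=H(j+1,k)-H(j,k)$ for $k\ne j,j+1$, let $K(j,k)=0$ otherwise, and set
\[
Q=\sum_{j<k}H(j,k)\phi_j\phi_k,\qquad Y_j=\sum_kK(j,k)\phi_k .
\]
By \eqref{eq:sigma}, the symbol of $H$ at distance $d$ is $O(qe^{-c_0qd})$ for some $c_0>0$. Passing to $K$ brings a factor $O(q)$, and the difference under a translation of both variables brings a factor $O(1/n)$. Summing geometric series, we get
\begin{equation}\label{eq:kernel}
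\begin{gathered}
\sum_{j<k}|H(j,k)|^2\lesssim q,\qquad\sum_{j,k}|K(j,k)|^2\lesssim q^3,\qquad\sum_{j,k}|k-j|\,|K(j,k)|^2\lesssim q^2,\\
\sum_{k\ge j+2}|H(j+1,k)-H(j,k-1)|^2\lesssim qn^{-2}.
\end{gathered}
\end{equation}
The same bounds hold for the derivatives in $s$. In particular, $\|Q\|+\|\partial_sQ\|\to0$.

\begin{lemma}\label{lem:LQ}
We have
\[
L(\Y(f_s)+Q)=\sum_jb_jh_j+\sum_jb'_j\,\overline{\phi_j^2}+E_1+\dots+E_5,
\]
where $b_j'$ has symbol $-4c\alpha^2\sin^2(p/2)/\sigma$ and
\begin{gather*}
E_1=\alpha\sum_ja_jR_j,\qquad E_2=\alpha\sum_jH(j,j+1)\widetilde W_j(\phi_j-\phi_{j+1}),\\
E_3=\alpha\uu\sum_j\phi_j\phi_{j+1}Y_j,\qquad E_4=\alpha\uu\sum_jR_jY_j,\qquad E_5=\alpha c\sum_j(\rho_j+\rho_{j+1})Y_j .
\end{gather*}
\end{lemma}

\begin{proof}
The exchange at $j,j+1$ changes $Q$ by $(\phi_j-\phi_{j+1})Y_j$. Together with \eqref{eq:currents} and a summation by parts, this gives
\[
LQ=\sum_j\big[\tfrac12(\phi_j-\phi_{j+1})+\alpha W_j\big]Y_j+\alpha\sum_jH(j,j+1)W_j(\phi_j-\phi_{j+1}).
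\]
Insert \eqref{eq:W}. The part $\widetilde W_j$ produces $E_2,\dots,E_5$. What remains is
\[
\sum_j\big[(\tfrac12+\alpha c)\phi_j-(\tfrac12-\alpha c)\phi_{j+1}\big]Y_j+\alpha c\sum_jH(j,j+1)(\phi_j^2-\phi_{j+1}^2).
\]
The second term is $\sum_jb_j'\overline{\phi_j^2}$. In the first, the coefficient of $\phi_j\phi_k$, $j<k$, is obtained by applying to $H$ the generator of two exclusion particles with right and left rates $\frac12\pm\alpha c$. (This is an algebraic identity, and a rate may be negative.) On $e^{ip(j+k)/2}r^{k-j}$ this generator acts as multiplication by $z(r+r^{-1})-2$ if $k\ge j+2$, and by $zr-1$ if $k=j+1$. By \eqref{eq:root}, the first term therefore equals $-\alpha\sum_ja_j\phi_j\phi_{j+1}$. Added to the last sum of \eqref{eq:LY}, it leaves $E_1$.
\end{proof}

The fractional operator is now visible. By \eqref{eq:sigma}, uniformly on the support of $\hat f$,
\[
\theta\Big[\cos p-1-\frac{8c\alpha^2\sin^2(p/2)}\sigma\Big]=-(1+o(1))\frac{\theta p^2}2-(1+o(1))\frac{2\theta\alpha^2p^2}{\sqrt{-2i\alpha p}}\longrightarrow\Lambda(\omega).
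\]
Also $\theta b_j'$ has a bounded symbol, so $\overline{\phi_j^2}$ can be replaced by $2h_j$. Since $\partial_s\hat f_s=-\Lambda\hat f_s$, we conclude that
\begin{equation}\label{eq:main}
(\partial_s+L_n)(\Y(f_s)+Q)=\theta(E_1+\dots+E_5)+o(1)\quad\text{in }L^2(\nu_n),\text{ uniformly in }s .
\end{equation}

\subsection{Proof of Proposition \ref{prop:corr}}
We estimate the five terms with \eqref{eq:small} and \eqref{eq:kernel}.

The terms $E_1$ and $E_4$ are sums of clustered monomials. By Lemma \ref{lem:move}(b),
\[
\nn{\theta E_1}^2+\nn{\theta E_4}^2\lesssim\theta^{3/2}\alpha^2\delta^2(n^{-2}+q^3)=\epsilon_2 .
\]
Since $\widetilde W_j$ is symmetric in $\eta_j$ and $\eta_{j+1}$, Lemma \ref{lem:odd} gives $\nn{\theta E_2}^2\lesssim\epsilon_1$.

In $E_3$ we pair the monomials which have the same two extreme sites:
\[
E_3=\alpha\uu\sum_{k\ge j+2}\phi_j\phi_k\Big[K(j,k)(\phi_{j+1}-\phi_{k-1})+\big(H(j+1,k)-H(j,k-1)\big)\phi_{k-1}\Big].
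\]
Lemma \ref{lem:move}(a) applies to the first part, and Lemma \ref{lem:move}(b) to the second. Hence
\[
\nn{\theta E_3}^2\lesssim\theta\alpha^2\uu^2q^2+\theta^{3/2}\alpha^2qn^{-2}\lesssim\epsilon_1+q^{1/2}.
\]

Finally, write $E_5=\alpha c\sum_{j\ne k}K'(j,k)\rho_j\phi_k$, where $K'(j,k)=K(j,k)+K(j-1,k)$. With $G$ from Lemma \ref{lem:stein}, set
\[
Z=c\sum_{|k-j|\ge3}K'(j,k)\,G_j\bar\eta_{j+1}\phi_k .
\]
Then $\|Z\|^2+\|\partial_sZ\|^2\lesssim q^3\delta^2\to0$. By \eqref{eq:FD} and \eqref{eq:currents}, the difference $E_5-\alpha AZ$ consists of three kinds of terms:
\begin{itemize}
\item the terms $\rho_j\phi_k$ with $|k-j|\le2$;
\item the last three terms of \eqref{eq:FD}, multiplied by $\phi_k$;
\item the terms $G_j\bar\eta_{j+1}A\phi_k$.
\end{itemize}
Each of them is a sum of boundedly many clustered monomials of norm $O(\alpha\delta|K'(j,k)|)$. Lemma \ref{lem:move}(b) gives $\nn{\theta(E_5-\alpha AZ)}^2\lesssim\epsilon_2$.

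Next, $SZ=\sum_j\Psi_j$ with $\Psi_j=\frac12(Z(\eta^{j,j+1})-Z(\eta))$. Each monomial of $Z$ is affected by at most five exchanges, so $\sum_j\|\Psi_j\|^2\lesssim q^3\delta^2$. Lemma \ref{lem:odd} gives $\nn{\theta SZ}^2\lesssim\theta q^3\delta^2\to0$.

Thus $\theta E_5-(\partial_s+L_n)Z$ is negligible. By \eqref{eq:main}, the function $U=Q-Z$ has the required properties. This proves Proposition \ref{prop:corr} and Theorem \ref{thm:Levy}. \qed

\appendix
\section{The Borderline Case}

When $k_*=3$, $\kappa=0$ and $\beta\asymp n^{-1/4}$, the term $E_3$ survives. We compute its effect to second order by a resolvent expansion in the manner of \cite{LQSY}. The example is the Toda potential, whose dynamics is constructed in \cite{BG}.

\begin{proposition}\label{prop:false}
Let $V(x)=e^{-x}-1+x$, $\lambda=0$, $\gamma=1$, $\kappa=0$ and $\beta_n=\tau n^{-1/4}$. If $\tau>0$ is small enough, then \eqref{eq:levy} fails for some $t>0$ and $f,g\in C_c^\infty(\R)$.
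\end{proposition}

\begin{proof}
Here $q=n^{-1/2}$, $\theta=q^{-3}$ and $\beta=\tau q^{1/2}$. Since $V'=x-V$, we have $\phi=w$, $c=1$, $\uu=-\beta$, $\rho=0$ and $E[w^2]=1$. By density we may work with $\hat f,\hat g\in C_c^\infty(\R\setminus\{0\})$.

\emph{Step 1: norms.} Let $\|G\|_1^2=\|G\|^2+\frac\theta4\sum_j\|G(\eta^{j,j+1})-G\|^2$, let $\|\cdot\|_{-1}$ be the dual norm, and let $\mathcal R=(1-L_n)^{-1}$. The usual energy inequality $\|\mathcal RF\|_1^2\le\langle F,\mathcal RF\rangle$, see \cite[Chapter 2]{KLO}, gives
\begin{equation}\label{eq:res}
|\langle F,\mathcal RF'\rangle|\le\|F\|_{-1}\|F'\|_{-1}.
\end{equation}
Let $\chi_1,\dots,\chi_d$ be centered one-site functions of bounded norm, and let $\Gamma:\Z^d\to\R$ vanish whenever two coordinates coincide. Then, as in \cite{BGJS} for $d=2$,
\begin{equation}\label{eq:free}
\Big\|\sum_x\Gamma(x)\prod_l\chi_l(\eta_{x_l})\Big\|_{-1}^2\lesssim\int_{[-\pi,\pi]^d}\frac{|\hat\Gamma(k)|^2}{1+\theta|k|^2}\,dk .
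\end{equation}
To see this, put $\psi(x)=\langle G,\prod_l\chi_l(\eta_{x_l})\rangle$ for $x$ with distinct coordinates. Extend $\psi$ to $\Z^d$ by its value at a nearest such point. Two such points at bounded distance are joined by boundedly many exchanges. Hence Bessel's inequality gives $\sum_x(|\psi|^2+\theta|\nabla\psi|^2)\lesssim\|G\|_1^2$, and \eqref{eq:free} follows by duality.

\emph{Step 2: the remainder.} Apply Section \ref{sec:Levy} to the time-independent test function $\tilde f$ with Fourier transform $\hat f/(1-\Lambda)$. Only $E_2$ and $E_3$ are non-zero. Choose a centered $J$ with $J'=w^2$, and let $Z=\uu\sum_jH(j,j+1)J_j$. A summation by parts gives
\[
E_2+AZ=\uu\sum_j\big(H(j+1,j+2)-H(j,j+1)\big)w_jw_{j+1}^2 ,
\]
so that $\|\theta E_2+L_nZ\|\lesssim\beta$. With $F=\Y(\tilde f)+Q+Z$ and $\mathcal C=\theta E_3$, we therefore have
\[
(1-L_n)F=\Y(f)-\mathcal C+o(1)\quad\text{in }L^2(\nu_n).
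\]
Define $F^*$ and $\mathcal C^*$ in the same way from $g$ and the adjoint generator. This conjugates $\sigma$, $r$ and $\Lambda$. Step 3 shows that $\|\mathcal C\|_{-1}+\|\mathcal C^*\|_{-1}\lesssim\tau$. The monomials of $\mathcal C$ have three sites and those of $F^*$ at most two, so $\langle F^*,\mathcal C\rangle=0$. It follows that
\[
\langle\Y(g),\mathcal R\Y(f)\rangle=\frac12\int g\tilde f\,dx+\langle\mathcal C^*,\mathcal R\mathcal C\rangle+o(1).
\]
If \eqref{eq:levy} held for all $t$, its Laplace transform would force $\langle\mathcal C^*,\mathcal R\mathcal C\rangle\to0$.

\emph{Step 3: the kernel of $\mathcal C$.} Let $\Pi=\{y\in\R^3:y_1+y_2+y_3=0\}$ and $\mu=-2i\omega$. For a function $\mathcal K(\omega,y)$ symmetric in $y\in\Pi$, put
\[
\Gamma(x)=\sqrt{\frac qn}\iint\mathcal K(\omega,y)\,e^{i\sum_lk_lx_l}\,dy\,d\omega,\quad k_l=qy_l+\frac\omega{3n},\qquad
\Phi(\mathcal K)=\sum_{x\in\Z^3}\Gamma(x)w_{x_1}w_{x_2}w_{x_3}.
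\]
For this kernel, the right-hand side of \eqref{eq:free} is at most $C\iint|\mathcal K|^2(q+|y|^2)^{-1}$. Summing the two geometric series in $Y_j$ shows that $\mathcal C=\tau\Phi(\mathcal G_n)$, where $y$ ranges over a period cell and $|\mathcal G_n|\lesssim|\hat f(\omega)|\sum_l(|y_l|+q)/(1+y_l^2)$. It also shows that, pointwise,
\[
\mathcal G_n\to\mathcal G=C_0\frac{\omega\hat f(\omega)}{1-\Lambda(\omega)}\,\ell_\mu(y),\qquad\ell_\mu(y)=\sum_{l=1}^3\frac{y_l}{\mu+y_l^2},\qquad C_0\ne0 .
\]
By dominated convergence, $\iint|\mathcal G_n-\mathcal G|^2(q+|y|^2)^{-1}\to0$, and $\iint|\mathcal G|^2|y|^{-2}<\infty$. The same holds for $\mathcal C^*$, with a limit $\mathcal G^*$ in which $\hat f,\Lambda,\mu$ are replaced by $\hat g,\bar\Lambda,\bar\mu$.

\emph{Step 4: a cubic corrector.} Let $\mathcal K$ be smooth and compactly supported in $\{\omega y_1y_2y_3\ne0\}$. We claim that
\begin{equation}\label{eq:cubic}
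\limsup_{n\to\infty}\big\|q(1-L_n)\Phi(\mathcal K)-\Phi\big((\mu+\tfrac12|y|^2)\mathcal K\big)\big\|_{-1}\le C(\mathcal K)\,\tau .
\end{equation}
We have $\|q\Phi(\mathcal K)\|^2\lesssim q$. The function $L\Phi(\mathcal K)$ is a sum of three parts. In the first, the kernel is multiplied by $\sum_l(\cos k_l-1+2i\sin k_l)=-q^2(\mu+\frac12|y|^2)+O(q^3)$. This gives the main term of \eqref{eq:cubic}, with an error of $L^2$-norm $O(q^{1/2})$. The other two parts are
\begin{gather*}
3\uu\sum_{i,j,k}\nabla_1\Gamma(i,j,k)\,w_iw_{i+1}\cdot w_j\cdot w_k,\\
\frac32\sum_{i,k}\nabla_1\nabla_2\Gamma(i,i,k)\,(w_i-w_{i+1})^2\cdot w_k+\frac12\sum_i\nabla_1\nabla_2\nabla_3\Gamma(i,i,i)\,(w_i-w_{i+1})^3,
\end{gather*}
where $\nabla_l$ is the forward difference in $x_l$. Multiply them by $q\theta$. Each term is then a product of $N\le3$ local blocks, separated by dots above, and its kernel has squared $\ell^2$-norm $O(\mathfrak a^2q^{1-N})$. Here $\mathfrak a=\tau$ in the first line and $\mathfrak a\le q^{1/2}$ in the second. If $N\ge2$, the frequency in the position of each block has exact order $q$.

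Merge the blocks where they overlap. The mean of a block drops out when it is summed over all positions, because its frequency is not zero. These two operations, and the restriction of a kernel to non-overlapping positions, only create terms of the same kind with fewer blocks. After expanding into monomials, \eqref{eq:free} bounds every term by $O(\mathfrak a)$:
\begin{itemize}
\item if $N=1$, discard $\theta|k|^2$;
\item if $N=2$, use $\theta|k|^2\gtrsim1/q$;
\item if $N=3$, the block $w_iw_{i+1}$ has a free internal frequency $k'$, and $\int\frac{dk'}{\theta(q^2+k'^2)}\lesssim q^2$.
\end{itemize}
This proves \eqref{eq:cubic}. The same argument shows that the coinciding indices in $\Phi(\mathcal K)$ contribute only $O(q^{1/2})$, both to $\|\cdot\|_{-1}$ and to the bound \eqref{eq:free}.

\emph{Step 5: conclusion.} Given $\epsilon>0$, choose $\mathcal K$ as in Step 4 with $\iint|(\mu+\frac12|y|^2)\mathcal K-\mathcal G|^2|y|^{-2}\le\epsilon^2$. By Steps 3 and 4,
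\[
\limsup_{n\to\infty}\|(1-L_n)\tau q\Phi(\mathcal K)-\mathcal C\|_{-1}\le C\epsilon\tau+C(\epsilon)\tau^2 .
\]
Parseval's identity gives $\langle\mathcal C^*,q\Phi(\mathcal K)\rangle\to C_1\tau\iint\overline{\mathcal G^*}\mathcal K$ with $C_1>0$. Using \eqref{eq:res} and $|\mu+\frac12|y|^2|\ge\frac12|y|^2$, we obtain
\[
\limsup_{n\to\infty}\big|\tau^{-2}\langle\mathcal C^*,\mathcal R\mathcal C\rangle-\Theta\big|\le C\epsilon+C(\epsilon)\tau,
\]
where
\[
\Theta=C_1|C_0|^2\int\frac{\omega^2\,\overline{\hat g}\,\hat f}{(1-\Lambda)^2}\int_\Pi\frac{\ell_\mu(y)^2}{\mu+\frac12|y|^2}\,dy\,d\omega .
\]
For $\mu>0$ the inner integral equals $I/\mu$ by scaling, and $I>0$ because $\ell_1(1,1,-2)\ne0$. By analytic continuation the same formula holds at $\mu=-2i\omega$. Choosing $\hat g=\hat f/(\mu(1-\Lambda)^2)$ with $f\ne0$ gives $\Theta>0$. Taking first $\epsilon$ and then $\tau$ small, we see that $\langle\mathcal C^*,\mathcal R\mathcal C\rangle$ does not tend to $0$.
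\end{proof}

\end{document}
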